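# SOLITON CONTENT OF RELAXED EXCITED STATES IN A PEIERLS-HUBBARD MODEL FOR POLYENES OF ANY LENGTH

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We determine analytically the globally relaxed geometries of the low covalent states of the open Peierls-extended Hubbard chain, in a region of strong correlation and strong dimerization that does not shrink with the chain length. We prove that the lowest triplet has exactly two neutral solitons, and that the $2^1A_g$ state and the lowest quintet have exactly four. We also prove that in this limit the mirror-symmetric $2^1A_g$ geometry is not the true minimum of the second singlet. Three of the four solitons bind on adjacent sites, and we give the leading binding energy in closed form.

## INTRODUCTION

Whether the dark $2^1A_g$ state of a long polyene relaxes into four solitons is a question about all chain lengths and all geometries at once. The two-triplet picture of this state goes back to Tavan and Schulten [1], and the four-soliton picture to Hayden and Mele [2]. Gammel and Campbell [3] relaxed the excited states by exact diagonalization. They found two solitons in the $1^3B_u$ state. For the $2^1A_g$ state they found two competing geometries, with the four-soliton one lower at $N=12$, and they left the long-chain case open.

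Later work supports four solitons. Su [4] obtained a four-soliton bound state by approximate methods. Density matrix renormalization group studies with long-range interactions, which iterate the force equations to self-consistency, find two solitons in the triplet and four in the $2^1A_g$ state up to about 100 sites [5,6], and four in the quintet [7]. The triplet-pair content and binding energy remain under study [8].

Such calculations cannot exclude a lower geometry or cover all $N$. The rigorous results we know of concern ground states, or kinks at $U=0$ [9–11]. Here we settle the question, at strong coupling, for every even $N$. The main tool is an operator inequality that holds at arbitrary geometry and therefore bounds excited levels as well as the ground state.

## MODEL

We take $N$ electrons on an open chain with an even number $N$ of sites and a classical lattice [3]:

$$
H=-\sum_\ell t_\ell B_\ell+U\sum_\ell n_{\ell\uparrow}n_{\ell\downarrow}+V\sum_\ell n_\ell n_{\ell+1}+\frac K2\sum_\ell(\delta_\ell-a_0)^2 . \tag{1}
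$$

Here $B_\ell=\sum_\sigma(c^\dagger_{\ell\sigma}c_{\ell+1\sigma}+{\rm h.c.})$ and $t_\ell=t_0-\alpha\delta_\ell$. The parameter $a_0$ is held fixed. We measure energies in units of $2\alpha^2/K$ and put

$$
u=U/4,\qquad \tau=t_0-\alpha a_0,\qquad \eta=1-u,\qquad \epsilon=\eta^2,\qquad t_*=\sqrt{1-u^2}.
$$

The elastic energy is then $\sum(t_\ell-\tau)^2$, and $u=KU/8\alpha^2$ in the original units. The electronic spectrum depends only on the $|t_\ell|$. We therefore take $\tau\ge0$ and define a *geometry* as any list $t$ of numbers $t_\ell\ge0$.

With $m_\ell=n_\ell-1$, and up to a constant,

$$
H=H^\circ-V(m_1+m_N),\qquad H^\circ=H_0-2\tau\sum t_\ell+V\sum m_\ell m_{\ell+1},
$$
$$
H_0=\sum_{\rm bonds}(t_\ell^2-t_\ell B_\ell)+\sum_{\rm sites}\left(2u\,m_\ell^2+\tfrac\epsilon2\right). \tag{2}
$$

We assume $0.9\le u<1$. At small $\tau$ and $V$ the short bonds will have hopping near $t_*$ and the long bonds hopping near zero. The assumption thus covers every $U/t_*\ge8.3$.

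A geometry is *ideal* if each $t_\ell$ is $0$ or $t_*$ and no two consecutive bonds equal $t_*$. Its *solitons* are the sites lying on no short bond. Each carries a neutral spin $\frac12$. Distances between geometries are measured by $\max_\ell|t_\ell-t'_\ell|$, and a geometry close to an ideal one inherits its solitons. For $t_0=t_*/2$, say, the order parameter $(-1)^\ell\delta_\ell$ changes sign exactly at the solitons that are not on an end site.

## EXCITED STATES

Let $E_X(t)$, for $X=0,T,Q,S$, be the lowest singlet, lowest triplet, lowest quintet and second singlet level of $H$. Put

$$
n_0=0,\qquad n_T=2,\qquad n_Q=n_S=4,\qquad \Delta_X=\min E_X-\min E_0 .
$$

We minimize $E_X$ either *freely* or over *mirror-symmetric* geometries. The appendix shows that the symmetric problem for $E_S$ is the relaxation problem for the $2^1A_g$ state.

**Theorem 1.** *Fix $u\in[0.9,1)$. There are $C,\xi_0>0$, depending only on $u$, with the following property. Let $0<\xi\le\xi_0$ and $\tau+|V|\le\xi^7$, and let $N\ge4$ be even. Then, in both the free and the symmetric problem:*

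*(a) $|\Delta_X-n_X\epsilon/2|\le C\xi$.*

*(b) Every geometry with $E_X(t)\le\min E_X+\xi$ lies within $C\sqrt\xi$ of an ideal geometry with exactly $n_X$ solitons.*

The relaxed dark state therefore has four solitons at every length, and its energy tends to twice that of the triplet as $\tau,V\to0$. No shape is assumed for the distortion.

The arrangement of the solitons is decided at order $\tau^2$. Write $V=v\tau$ and $\beta=\eta/[4(1+u)]$, and define

$$
g_{ss}=\frac{4u}{4u-1},\qquad g_{ds}=\frac{3+5u}{6u},\qquad g_{dd}=\frac{8(3+u^2)}{12+13u^2-u^4}+\frac{v^2\beta\eta}4,
$$
$$
b=g_{ss}+g_{dd}-2g_{ds},\qquad d=g_{dd}-g_{ds}-v^2\beta,\qquad d_+=\max(d,0).
$$

**Theorem 2.** *Fix $u\in[0.9,1)$ and $v\in[0,2]$. Then $b>0$. Also $d>0$ for $v=0$, and $d<0$ for $v\ge1$. If $d\neq0$, the following hold for all even $N\ge14$ and all $\tau>0$ below a threshold independent of $N$.*

*(a) In every relaxed triplet, quintet or mirror-symmetric $2^1A_g$ geometry, no two solitons are adjacent.*

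*(b) In every freely relaxed second-singlet geometry, three solitons occupy consecutive sites and the fourth is not adjacent to them. Mirror symmetry is therefore broken.*

*(c) In all these geometries, both end sites are solitons if $d>0$, and neither is if $d<0$.*

*(d) There is a soliton energy $E_s=\epsilon/2+O(\tau)$ such that, up to $o(\tau^2)$ uniformly in $N$,*

$$
\Delta_T=2E_s-2d_+\tau^2,\qquad \Delta_Q=\Delta_{2^1A_g}=4E_s-2d_+\tau^2,\qquad \Delta_S^{\rm free}=\Delta_Q-2b\tau^2 .
$$

For $\tau\le V\le2\tau$ the order parameter thus changes sign exactly twice in the triplet and exactly four times in the $2^1A_g$ state. The triplet-pair binding energy, defined relative to the quintet as in Ref. [8], is $2b\tau^2$ to leading order. At this order it is lost entirely if mirror symmetry is imposed. To our knowledge this asymmetric bound structure has not been described before.

Some lower limit on $U$ is necessary. At $\tau=V=0$ every ideal four-soliton geometry has $E_S=2\epsilon$. Joining three adjacent solitons by two small hoppings $t$ gives $E_S=2\epsilon+(2-1/2u)t^2+O(t^4)$, which is lower when $u<1/4$.

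We do not locate the transition, and we give no numerical value for $\xi_0$. The theorems do not reach the moderately dimerized parameter sets of Ref. [3], and they do not treat the optical states.

## APPENDIX: METHOD FOR BOUNDING EXCITED STATE ENERGIES

Operators act on the full Fock space, while the levels $E_X$ refer to the neutral sector. Constants $C$ and $O(\cdot)$ depend only on $u$.

**A lower bound at every geometry.** We bound $H_0$ by a sum over small clusters, in the spirit of Anderson [12], but let the geometry choose the clusters.

Choose a set $M$ of disjoint bonds that maximizes $\sum_M t_\ell^2$, omitting bonds with $t_\ell=0$. By Egerváry's duality theorem for bipartite matchings [13], there are site weights $y_x\ge0$ such that

- $y_\ell+y_{\ell+1}\ge t_\ell^2$ on every bond, with equality on $M$;
- $y_x=0$ on sites not covered by $M$.

The *blocks* are the dimers in $M$ and the uncovered sites, called monomers. Bonds outside $M$ are called *outer*.

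Let $h$ be the part of $H_0$ inside a block. For a dimer with hopping $s$, put $R=\sqrt{u^2+s^2}$. The table lists the levels of $h$ and defines a second operator $Y$.

| Block state | $h$ | $Y$ |
|---|---|---|
| bonding singlet $\Phi_-$ | $(R-1)^2$ | $0$ |
| spin triplet | $\epsilon+s^2$ | $\epsilon$ |
| antibonding singlet $\Phi_+$ | $(R+1)^2$ | $2\epsilon$ |
| pseudospin triplet | $(1+u)^2+s^2$ | $2\epsilon$ |
| dimer with 1 or 3 electrons | $\epsilon+2u+s^2\mp s$ | $\epsilon$ |
| neutral monomer | $\epsilon/2$ | $\epsilon/2$ |
| charged monomer | $2u+\epsilon/2$ | $\epsilon$ |

The pseudospin triplet consists of the empty, full and antisymmetric ionic states.

**Lemma 1.** *With $\mu=10^{-5}$,*

$$
H_0\ \ge\ \mathcal L:=\sum_{\rm blocks}\big[Y+\mu(h-Y)\big]+\mu\sum_{\rm outer}t_\ell^2 .
$$

*This remains true after deleting any blocks or outer bonds.*

*Proof.* Split each outer $t_\ell^2$ into two nonnegative parts, one for each endpoint $x$, with the part at $x$ at most $y_x$. For a given block, let $w$ be the total it receives. Summing over the outer bonds that touch the block, put

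$$
r=\sum t_\ell^2,\qquad J=\tfrac12\sum t_\ell B_\ell,\qquad k=\frac{3r-w}5,\qquad A=h-Y+k .
$$

The $k$'s of all blocks add up to $\sum_{\rm outer}t_\ell^2$. Hence $H_0=\sum_{\rm blocks}(Y+A-J)$, and it suffices to prove $J\le(1-\mu)A$. We may assume $r>0$.

Call the even-electron dimer levels and the neutral monomer level type I, and the others type II. The operator $J$ exchanges the two types. Suppose that on the type I level $i$ we have $A=A_i$ and $\|J\psi\|^2\le a_i\|\psi\|^2$. Suppose also that $A\ge\omega$ on type II. The triangle and Cauchy–Schwarz inequalities give

$$
|\langle\psi,J\psi\rangle|\le2\|\psi_{\rm II}\|\sum_i\sqrt{a_i}\,\|\psi_i\|\le\sqrt{\Lambda/\omega}\;\langle\psi,A\psi\rangle,\qquad \Lambda=\sum_i\frac{a_i}{A_i}. \tag{3}
$$

For a monomer, $J$ is $\sqrt r/2$ times the hopping operator to one normalized orbital, so $\|J\|^2\le r$. Also $w=0$. Thus $\Lambda\le5/3$ and $\omega\ge1.79$, which suffices.

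For a dimer on sites $1,2$, with neighbours $0,3$, we use

$$
B_{xy}^2=1-4\,\mathbf S_x\!\cdot\mathbf S_y-4\,\mathbf I_x\!\cdot\mathbf I_y ,
$$

where $\mathbf I$ is the pseudospin [14]. Projected on $\Phi_\pm$, the operators $B_{01}^2$ and $B_{23}^2$ equal $1$. Projected on either triplet, they are at most $3$.

The product $B_{01}B_{23}$ changes the electron parity of both dimer sites, so its projection on either triplet vanishes. On $\Phi_\pm$ we have $\langle c^\dagger_{1\sigma}c_{2\sigma}\rangle=\mp p/2$ with $p=s/R$. The projection of $B_{01}B_{23}$ there is $\pm\frac p2B_{03}$, of norm $p$.

We may therefore take $a_i=r(1+p)/4$ on $\Phi_\pm$ and $a_i=3r/4$ on the triplets. The table gives

$$
\Lambda\le\frac r4\left[\frac{1+p}k+\frac3{k+s^2}+\frac5{k+3.59}\right],\qquad \omega\ge1.8-s+s^2+k . \tag{4}
$$

Since $w\le\min(r,s^2)$, we have $r\le5k/2$ and $r\le(5k+s^2)/3$. It follows that $\Lambda\le6.25$. It also follows that the third contribution to $\Lambda$ is at most $k$, and at most $0.59k+0.12s^2$. From $x/\sqrt{1+x^2}\le\frac14+\frac x2$ we get $p\le\frac14+\frac59s$.

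Put $\theta=k/s^2$. If $\theta\le0.4$, then $r/(k+s^2)\le5/7$, and

$$
\omega-\Lambda\ge1.8-s+s^2-\tfrac58\left(\tfrac54+\tfrac59s\right)-\tfrac{15}{28}\ge0.483-1.348s+s^2>0.02 .
$$

If $\theta\ge0.4$, we use $r\le s^2(5\theta+1)/3$. The first contribution to $\Lambda$ is at most $\frac{25}{48}+\frac5{48\theta}+\frac{25}{72}s$. The second is at most $\frac54-\frac1{1+\theta}$. Hence

$$
\omega-\Lambda\ge0.001+f_0-1.348s+f_2s^2,
$$
$$
f_0=0.028+\frac1{1+\theta}-\frac5{48\theta},\qquad f_2=0.88+0.41\theta .
$$

Expanding the product and then using $1/\theta\le3.5/(1+\theta)$ gives

$$
f_0f_2\ge0.380+0.0114(1+\theta)+\frac{0.149}{1+\theta}\ge0.46>\frac{1.348^2}4 .
$$

So $\omega-\Lambda\ge0.001$ in both cases. Thus $\Lambda/\omega\le6.25/6.251$, and (3) proves the claim. Deleting blocks or outer bonds preserves every inequality used. ∎

**Lemma 2.** *On an even number of sites, the level $X$ of $\mathcal L$ is at least $n_X\epsilon/2$. If it is at most $n_X\epsilon/2+\kappa$, with $\kappa<\min(\epsilon,\mu)$, then $t$ is within $C\sqrt\kappa$ of an ideal geometry with $n_X$ solitons.*

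*Proof.* The operator $\mathcal L$ is constant on each product of block levels. Call a product *covalent* if it contains only bonding singlets, spin triplets and neutral monomers.

A neutral product that is not covalent contains either a block with $Y=2\epsilon$ or at least two singly charged blocks. These have $h-Y>1$, so $\mathcal L\ge2\epsilon+\mu$ on such a product.

On a covalent product, let $\nu$ be the number of monomers plus twice the number of triplets. Then $\nu$ is even, and

$$
\mathcal L=\frac{\nu\epsilon}2+\mu\Big[\sum_{\rm bonding}(R-1)^2+\sum_{\rm triplets}s^2+\sum_{\rm outer}t_\ell^2\Big]. \tag{5}
$$

A triplet requires $\nu\ge2$, and a quintet requires $\nu\ge4$. All covalent products with $\nu\le2$ together contain at most one singlet. Indeed, with no monomers it is the product of bonding states, and with two monomers it is their singlet times the bonding states.

Level $X$ is therefore bounded below by the value of $\mathcal L$ on some product that is non-covalent or has $\nu\ge n_X$. Under the second hypothesis this product is covalent with $\nu=n_X$, and the bracket in (5) is at most $\kappa/\mu$. Finally, $R\le u+s$ gives

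$$
|R-1|=|s-t_*|\,\frac{s+t_*}{R+1}\ge|s-t_*|\,\frac{t_*}{1+u}. \tag{6}
$$

Setting the bonding dimers to $t_*$ and all other bonds to zero gives the required ideal geometry. ∎

**Uniformity in the chain length.** The terms in $\tau$ and $V$ are extensive, so Lemma 1 cannot simply be applied to the whole chain.

Call an even chain a *segment* if it is close to the ideal geometry with no solitons. We use the following theorem of Fröhlich and Pizzo [15]. Take a chain of identical finite-dimensional sites, each with a unique ground state and a gap at least $1$. Add finite-range terms whose individual norms lie below a threshold independent of the length. Then the ground state stays unique, with a gap at least $\frac12$.

An ideal dimer has gap $2\eta$ in Fock space. We treat dimers as sites and make a Jordan–Wigner transformation. For small $V$, the operator $H^\circ$ of any segment then has a unique ground state $\Omega$, with gap at least $\eta$. By spin and particle–hole symmetry, $\Omega$ is a neutral singlet with $\langle m_x\rangle=0$.

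Let $G_N$ be the minimum, over all geometries, of the lowest Fock-space eigenvalue of $H^\circ$.

*Proof of Theorem 1.* Given $t$, call the following *defects*: monomers, dimers with $|s-t_*|>\xi$, and outer bonds with $t_\ell>\xi$. Group the blocks into clusters connected by outer bonds with $t_\ell>\xi^3$. Let $\mathcal J$ be the union of the $N_c$ clusters that contain a defect. Its complement consists of segments, so the number of sites $|\mathcal J|$ is even.

Cut the at most $2N_c$ bonds that bound these clusters. Let $\lambda$ be the lowest eigenvalue of $\mathcal L_{\mathcal J}$, the operator of Lemma 1 for the cut clusters. By (5) and (6),

$$
\xi^2N_c\le C\lambda,\qquad \xi^6|\mathcal J|\le C\lambda,\qquad \sum_{\mathcal J}t_\ell\le C(|\mathcal J|+\lambda).
$$

The cuts change $H^\circ$ by at most $C\xi^3N_c$ in norm. The terms in $\tau$ and $V$ inside $\mathcal J$ have norm at most $C\xi^7(|\mathcal J|+\lambda)$. Both errors are at most $C\xi\lambda$.

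Let $H_{\rm seg}$ be the sum of the segment Hamiltonians $H^\circ$, with ground energy $E_{\rm seg}$. Place the segments in a row, append $|\mathcal J|/2$ ideal dimers, and join all pieces by zero hoppings. This is an $N$-site geometry, so $G_N\le E_{\rm seg}+C\xi\lambda$. Since $\lambda\le\mathcal L_{\mathcal J}$, Lemma 1 now gives

$$
H^\circ(t)-G_N\ \ge\ (1-C\xi)\,\mathcal L_{\mathcal J}+(H_{\rm seg}-E_{\rm seg}). \tag{7}
$$

Both sides conserve charge and spin, so their levels are ordered within each sector. On the right, any level below $\eta$ has all segments in their neutral singlet ground states. Because $2\epsilon\le\eta/5$, Lemma 2 yields

$$
E_X(t)\ge G_N+n_X\epsilon/2-C\xi .
$$

Here we used that $H-H^\circ$ has norm at most $2|V|$.

For the upper bound, note that (7) forces $\mathcal J=\emptyset$ at a minimizer for $G_N$. Such minimizers are therefore segments. Cutting them and juxtaposing them shows that $G_{N'+N''}=G_{N'}+G_{N''}+O(\xi)$ for even lengths. Also $G_2=O(\xi)$.

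Put $n_X/2$ solitons at each end of the chain. Fill the middle with a minimizer, its mirror image and, if needed, one central ideal dimer. Join all pieces by zero hoppings. Two free spins supply a triplet, and four supply a quintet and two singlets. This symmetric geometry has $E_X\le G_N+n_X\epsilon/2+C\xi$, which proves (a).

For a geometry as in (b), inequality (7) shows that level $X$ of $\mathcal L_{\mathcal J}$ is at most $n_X\epsilon/2+C\xi$. Lemma 2 then gives (b). ∎

**Second-order energies.** Let $t$ be within a small distance $\zeta$ of an ideal geometry with $n\le4$ solitons, and let $|V|\le\zeta$. Cut the chain into solitons and segments at no more than eight long bonds, called *joints*. A joint is of type $dd$, $ds$ or $ss$ according as it touches no, one or two solitons. Put $\varrho^2=V^2+\sum_{\rm joints}t_\ell^2$.

**Lemma 3.** *In each spin sector, the low levels of $H$ agree, up to $O(\sqrt\zeta\,\varrho^2)$, with those of the following operator on the soliton spins:*

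$$
E_{\rm seg}+\frac{n\epsilon}2+\sum_{\rm joints}\big[(1-\chi_\ell)t_\ell^2-2\tau t_\ell\big]-\frac{\beta\eta}4V^2N_{dd}-\beta V^2N_{\rm end}. \tag{8}
$$

*Here $N_{dd}$ counts $dd$ joints and $N_{\rm end}$ counts chain ends that lie in segments. For $H^\circ$ the last term is absent. On an $ss$ joint $\chi_\ell=P_\ell/u$, where $P_\ell$ is the singlet projector. On the other joints $\chi_\ell$ equals*

$$
\chi_{ds}=\frac{3-u}{3+5u},\qquad \chi_{dd}=\frac{12-5u^2+u^4}{8(3+u^2)} .
$$

*Proof.* The decoupled pieces have a $2^n$-fold degenerate ground level with gap at least $\eta$. The joint operators and end potentials have total norm $O(\varrho)$ and zero projection on this level. Second-order perturbation theory therefore has error $O(\varrho^3)$, uniformly in $N$.

Consider an end dimer of a segment, and let $\Pi$ project on its ideal bonding state. Replacing this dimer by a decoupled ideal one changes the Hamiltonian by $O(\zeta)$. Comparing ground energies gives $\langle\Omega,(1-\Pi)\Omega\rangle=O(\zeta)$.

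For an operator $F$ on the end site, write $F\Pi=\sum_\omega F_\omega$, where $F_\omega$ raises the energy of the ideal dimer by $\omega$. Then $F\Omega=\sum_\omega F_\omega\Omega+O(\sqrt\zeta)$, and

$$
(H^\circ-E_{\rm seg})F_\omega\Omega=[H^\circ,F_\omega]\Omega=\omega F_\omega\Omega+O(\zeta).
$$

The second-order coefficients are thus those of ideal dimers, up to $O(\sqrt\zeta)$. The required weights and energies are as follows.

- On a dimer, each $c_\sigma$ or $c_\sigma^\dagger$ has weight $(1\pm t_*)/4$ at $\omega=2\mp t_*$.
- On a dimer, $m$ has weight $\eta/2$ at $\omega=2+2u$.
- On a soliton, adding or removing an electron costs $2u$, and $m=0$.

Different terms of the perturbation either leave different charges on the pieces or excite different sets of pieces, so they do not interfere. The only exception is a pair of end potentials on one segment. These excite different dimers when $N\ge4$, and their cross term is $O(\sqrt\zeta\,V^2)$.

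Averaging independent $\omega,\omega'$ over the values $2\mp t_*$, with probabilities $(1\pm t_*)/2$, we find

$$
\chi_{ds}=\Big\langle\frac1{\omega+2u}\Big\rangle,\qquad \chi_{dd}=\Big\langle\frac1{\omega+\omega'}\Big\rangle . \tag{9}
$$

These evaluate to the stated expressions. The $ss$ term is the usual superexchange. The two $V^2$ coefficients are $(\eta/2)^2/(4+4u)=\beta\eta/4$ and $(\eta/2)/(2+2u)=\beta$. ∎

In a symmetric four-soliton geometry, reflection permutes the soliton spins by $(14)(23)$, up to a common phase. This permutation is the identity on both singlets. The two lowest singlets thus have the same parity, and the second is the $2^1A_g$ state. The $2^1A_g$ level is never below $E_S$, so the two symmetric problems have the same minimizers.

*Proof of Theorem 2.* Put $z=2g_{ds}-g_{dd}$, so that $b=g_{ss}-z$. We first check the signs. Direct subtraction gives

$$
\chi_{dd}-\chi_{ds}=\frac{\eta\,(48u-36+9u^2-8u^3-5u^4)}{8(3+u^2)(3+5u)} .
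$$

On $[0.9,1]$ the quartic increases from above $5$ to $8$. By (9), $\chi_{dd}\le1/(4-2t_*)<1/3$. Therefore

$$
d_0:=\frac1{1-\chi_{dd}}-\frac1{1-\chi_{ds}}\in(0,\ 0.08\eta).
$$

Now $d=d_0-v^2\beta(1-\eta/4)$ and $\beta(1-\eta/4)>0.12\eta$. This gives the stated signs of $d$. Also $g_{dd}-g_{ds}=d_0+v^2\beta\eta/4<0.01$, so

$$
z>g_{ds}-0.01>1 . \tag{10}
$$

By (9),

$$
\frac1{4u}+\chi_{dd}-2\chi_{ds}=\int_0^\infty\big(\langle e^{-\omega y}\rangle-e^{-2uy}\big)^2dy>0 .
$$

Since $1/(1-\chi)$ is increasing and convex, this implies $b>0$.

By Theorem 1, Lemma 3 applies to every minimizer, with $\zeta\to0$ as $\tau\to0$ uniformly in $N$. Optimizing a joint with a scalar coefficient $\chi<1$ gains $\tau^2/(1-\chi)+o(\tau^2)$. So a $ds$ joint gains $g_{ds}\tau^2$ and, including its $V^2$ term, a $dd$ joint gains $g_{dd}\tau^2$. Cutting and joining minimizers gives

$$
G_{N'+N''}=G_{N'}+G_{N''}-g_{dd}\tau^2+o(\tau^2). \tag{11}
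$$

Likewise $\min E_0=G_N-2\beta V^2+o(\tau^2)$.

A segment of length $N'$ has energy at least $G_{N'}$, and this value is attained. By (11) it is also attained within $o(\tau^2)$ by a symmetric segment, made of two mirror-image minimizers and, if needed, a central dimer.

Consider an arrangement of $n$ solitons with $j$ joints of type $ss$ and with $e$ end sites occupied. It has $n-j+1-e$ segments and $2(n-j)-e$ joints of type $ds$. Let $g\tau^2$ be the optimal gain from its $ss$ joints. By (8) and (11), its optimal excitation energy is

$$
nE_s-\tau^2\,(ed+g-jz)+o(\tau^2),\qquad E_s=\tfrac12(\epsilon-G_2+g_{dd}\tau^2)-z\tau^2 . \tag{12}
$$

For the triplet and the quintet every $P_\ell$ vanishes, so $g=j$. By (10), the optimum has $j=0$.

For the second singlet, number the solitons $1$ to $4$. On their two-dimensional singlet space, $P_{12}=P_{34}$ and $P_{23}$ project on lines at an angle of $60^\circ$. The upper level of (8) is at least the expectation value in any singlet state. We may thus obtain lower bounds by substituting

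$$
(P_{12},P_{23})=\big(\sin^2\phi,\ \sin^2(60^\circ-\phi)\big)
$$

for any $\phi$. There are three cases with $j\ge1$.

1. *No run of three or more adjacent solitons.* Taking $\phi=0$ or $60^\circ$ makes all relevant projectors vanish. Then $g\le j$, and $g-jz<0$.

2. *A run of exactly three.* Taking $\phi=30^\circ$ gives $g\le2g_{ss}$. Equality holds when both joints have hopping $g_{ss}\tau$, because $P_{12}+P_{23}$ has lower eigenvalue $\frac12$. Hence $g-2z=2b>0$.

3. *A run of four.* Take $\tan\phi=\sqrt3/4$, which gives $(P_{12},P_{23})=(3/19,\,27/76)$. With $x=1/u\in(1,10/9]$,
$$
g\le3+x\left[\frac6{19-3x}+\frac{27}{76-27x}\right]\le3+0.97x .
$$
By (10), $3z>2.47+1.5x\ge3+0.97x$. So $g-3z<0$.

The free optimum is therefore case 2. That case is not mirror symmetric, so the symmetric optimum has $j=0$.

Finally, (12) selects $e=2$ if $d>0$ and $e=0$ if $d<0$. All the selected arrangements exist for $N\ge14$. For example, a run of three can be realized with solitons at $(1,2,3,N)$ or $(3,4,5,8)$. The symmetric arrangements can be realized with $(1,4,N-3,N)$ or $(3,6,N-5,N-2)$.

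Every other arrangement is higher by a fixed positive multiple of $\tau^2$. This proves (a)–(c), and (12) gives (d). ∎
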